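\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Intertwining operators and the realization of modular forms as $1$-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every strongly rational vertex operator algebra and every irreducible module, we determine up to finite codimension which vector-valued modular forms are $1$-point functions of intertwining operators. In large weight the only constraint is that the exponents of the $q$-expansions come from weights of the modules over which the traces are taken. We also give a necessary and sufficient condition for the $1$-point functions to coincide with the holomorphic vector-valued modular forms. Using in addition Asada's theorem and the recently established rationality of finite orbifolds, we prove that every weakly holomorphic modular form of integral or half-integral weight, on any finite index subgroup of the modular group, is the $1$-point function of a primary vector. In particular, all noncongruence modular forms of these weights arise in rational conformal field theory.
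\end{abstract}

\section{Introduction}

A strongly rational vertex operator algebra (VOA) $V$ produces modular forms. Suppose $U$ and $W$ are $V$-modules and $\mc{Y}$ is an intertwining operator of type $\binom{W}{U\,W}$. Then each $u\in U$ has a $1$-point function
\begin{equation}\label{eq:trace}
\tr|_W\,o^{\mc{Y}}(u)\,q^{L(0)-\cc/24},
\end{equation}
where $o^{\mc{Y}}(u)$ is the weight-preserving mode of $u$ and $\cc$ is the central charge. For irreducible $U$ these functions are the components of vector-valued modular forms for a representation $\rho_U$ of $\G=\operatorname{SL}_2(\Z)$ \cite{Zhu,Miy,Yam,Huang1}. This paper is about the converse problem of deciding which modular forms arise in this way. Krauel and Marks \cite{KM} took up this problem for the Virasoro minimal models. As their work shows, it has an arithmetic side and an algebraic side.

We begin with the arithmetic. When $U=V$, the kernel of $\rho_U$ is a congruence subgroup \cite{DLN}, so ordinary vertex operators only give congruence forms. For other $U$ this fails. Families of noncongruence examples were found in \cite{KM}, where the expectation that they should be plentiful is credited to Gannon, and further families were found for affine $\mathfrak{sl}_2$ by Krauel, Shafiq and Wood \cite{KSW}. One may ask whether the noncongruence forms that occur are special in some way. They are not.

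\begin{thm}\label{thm:universal}
Let $f$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ on an arbitrary finite index subgroup of $\G$. Then there are a strongly rational VOA $V$, an irreducible $V$-module $U$, a $V$-module $W$, an intertwining operator $\mc{Y}$ of type $\binom{W}{U\,W}$, and a primary vector $u\in U$ of weight $k$ such that
\[
f(\tau)=\tr|_W\,o^{\mc{Y}}(u)\,q^{L(0)-\cc/24}.
\]
\end{thm}

The hypothesis means that $f$ is holomorphic in the upper half-plane $\HH$, and that $\eta^{-2k}f$ is invariant under a finite index subgroup and meromorphic at its cusps. We also show that every irreducible representation of $\G$ with finite image occurs in some $\rho_U$, and that a single pair $(V,U)$ accounts for all holomorphic forms of large integral weight on a given subgroup (Theorem \ref{thm:finite}). In view of Belyi's theorem, Theorem \ref{thm:universal} implies that every algebraic curve defined over a number field is parametrized by $1$-point functions.

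On the algebraic side, one fixes $V$ and $U$ and asks for the graded space $\mc{V}(U)$ of all vector-valued $1$-point functions. Dong and Mason \cite{DM} found this space for the Moonshine module. Free boson and lattice theories were studied in \cite{DMN}, and Hurley \cite{Hur} treated holomorphic VOAs of central charge at most $24$. Krauel and Marks asked when $\mc{V}(U)$ is the space $\mc{H}(\rho_U)$ of all holomorphic forms for $\rho_U$, and answered this for minimal models with $\dim\rho_U\leq3$. Results for affine $\mathfrak{sl}_2$, along with sufficient conditions for $\mc{V}(U)$ to be cyclic over the ring of modular differential operators, are given in \cite{KSW}. The following description of $\mc{V}(U)$ holds for all $V$ and $U$, whatever the dimension or the image of $\rho_U$.

\begin{thm}\label{thm:intro}
Let $V$ be a strongly rational VOA and $U$ an irreducible $V$-module. A weakly holomorphic vector-valued modular form for $\rho_U$ of sufficiently large weight lies in $\mc{V}(U)$ if and only if, for each irreducible module $W$, the components attached to $W$ involve only powers $q^{r-\cc/24}$ with $W_r\neq0$.
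\end{thm}

Theorem \ref{thm:main} below is more precise. Except when $U=V$ and $V_1=0$, it bounds the weights in question in terms of an integer $\delta(U)\geq0$ that is read off from lowest weight spaces, and it shows that no weights need be excluded exactly when $\delta(U)=0$. This answers the question of Krauel and Marks for every strongly rational VOA (Corollary \ref{cor:equal}). It also extends the theorem of Dong and Mason, in large weight, to holomorphic VOAs of any central charge (Corollary \ref{cor:hol}). We do not determine the finitely many remaining weight spaces when $\delta(U)>0$, nor which representations with infinite image occur.

Theorem \ref{thm:intro} is proved in Section \ref{sec:spaces}. It reduces the realization of a modular form to the realization of its monodromy, which we carry out in Section \ref{sec:noncong} using Drinfeld doubles of finite groups and Asada's congruence subgroup theorem \cite{Asada,BER}. The idea of reaching all noncongruence subgroups through Asada's theorem is taken from Chen's moduli interpretation of noncongruence modular curves \cite{Chen}. Section \ref{sec:noncong} depends on the strong rationality of arbitrary finite orbifolds, proved in a recent preprint of Riesen \cite{Riesen}. Section \ref{sec:spaces} does not.

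\section{Preliminaries}\label{sec:prelim}

Throughout, $V\neq\C$ is a \emph{strongly rational} VOA, that is, a simple, rational, $C_2$-cofinite, self-contragredient VOA with $V=\bigoplus_{n\geq0}V_n$ and $V_0=\C\vac$. Its conformal vector is $\omega$. We fix an irreducible module $U$ of conformal weight $h$.

We use Zhu's operators $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_na[n]z^{-n-1}$, the corresponding Virasoro modes $L[n]$, and the eigenspaces $U_{[k]}$ of $L[0]$. The gradings by $L(0)$ and $L[0]$ define the same filtration
\[
U_{\leq k}=\bigoplus_{r\leq k}U_r=\bigoplus_{r\leq k}U_{[r]}.
\]
A homogeneous vector is \emph{primary} if it is annihilated by $L(n)$ for all $n\geq1$. The operators $L[n]$ have the same primary vectors, with the same weights. For $a\in V_r$ and $m\in\Z$, a change of variable gives
\begin{equation}\label{eq:change}
\Res_z e^{mz}Y[a,z]=\Res_x(1+x)^{r+m-1}Y(a,x).
\end{equation}

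For each isomorphism class of irreducible modules $W$, choose a basis of the intertwining operators of type $\binom{W}{U\,W}$. List all these operators as $\mc{Y}_1,\dots,\mc{Y}_d$, and assume $d\geq1$ since otherwise there is nothing to prove. Let $W^i$ be the module on which $\mc{Y}_i$ acts, let $h_i$ be its conformal weight, and set
\[
\lambda_i=h_i-\frac{\cc}{24},\qquad\lambda=(\lambda_1,\dots,\lambda_d).
\]
If $U=V$ we take $\mc{Y}_i$ to be the module vertex operator and $W^1=V$. For $u\in U$ let $F(u)$ be the column vector of the functions \eqref{eq:trace} for $\mc{Y}_1,\dots,\mc{Y}_d$. Let $t(u)\in\C^d$ be the vector with entries
\[
t_i(u)=\tr|_{W^i_{h_i}}o^{\mc{Y}_i}(u).
\]

\begin{lem}\label{lem:top}
The map $t\colon U\to\C^d$ is surjective.
\end{lem}

\begin{proof}
Write $W_{\rm top}$ for the lowest weight space of $W$. A linear relation among the $t_i$ has the form $\sum_W\tr|_{W_{\rm top}}o^{\mc{Y}_W}(u)=0$ for all $u$, where $W$ runs over the inequivalent irreducible modules and $\mc{Y}_W$ has type $\binom{W}{U\,W}$. For $a\in V$, the Frenkel--Zhu product $a*u\in U$ satisfies $o(a*u)=o(a)o(u)$ on lowest weight spaces \cite{FZ}. Moreover $a\mapsto o(a)$ maps $V$ onto $\bigoplus_W\End(W_{\rm top})$ \cite{Zhu}. Replacing $u$ by $a*u$ therefore shows that $o^{\mc{Y}_W}(u)$ vanishes on $W_{\rm top}$ for all $u$ and $W$. By \cite[Corollary 2.13]{Li2} this forces $\mc{Y}_W=0$.
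\end{proof}

For $1\leq i\leq d$ let $k_i$ be the least $k$ such that $\dim t(U_{\leq k})\geq i$. We define the \emph{defect} of $U$ to be
\begin{equation}\label{eq:defect}
\delta(U)=\sum_{i=1}^dk_i-12\sum_{i=1}^d\lambda_i.
\end{equation}
There are $u_i\in U_{[k_i]}$ with $t(u_1),\dots,t(u_d)$ linearly independent, and any $d$ vectors that are $L[0]$-homogeneous and have this property have total weight at least $\sum k_i$.

Let $\eta$ be Dedekind's function, let $\Delta=\eta^{24}$, and let
\[
G_{2l}=-\frac{B_{2l}}{(2l)!}+\frac{2}{(2l-1)!}\sum_{n\geq1}\sigma_{2l-1}(n)q^n .
\]
The ring of holomorphic modular forms for $\G$ is $\mc{M}=\bigoplus_k\mc{M}_k=\C[G_4,G_6]$. The modular derivative acts in weight $k$ as $\partial=q\frac{d}{dq}+kG_2$, and $\mc{R}$ denotes the ring generated by $\mc{M}$ and $\partial$.

We recall the main results on the functions $F(u)$ from \cite{Miy,Yam,Huang1}; see also \cite{KSW}. For $a\in V$ and $u\in U_{[k]}$ we have
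\begin{align}
F(a[0]u)&=0,\label{eq:Z0}\\
F(a[-2]u)&=-\sum_{l\geq2}(2l-1)G_{2l}F(a[2l-2]u),\label{eq:Z1}\\
F(L[-2]u)&=\partial F(u)+\sum_{l\geq2}G_{2l}F(L[2l-2]u).\label{eq:Z2}
\end{align}
Furthermore $F(u)$ is holomorphic in $\HH$, and there is a representation $\rho_U\colon\G\to\operatorname{GL}_d(\C)$, independent of $u$, such that $X=F(u)$ satisfies
\begin{equation}\label{eq:modular}
(\eta^{-2h}X)|_{k-h}\gamma=\rho_U(\gamma)\,\eta^{-2h}X\qquad(\gamma\in\G).
\end{equation}
Here $k-h$ is an integer, and the factor $\eta^{-2h}$ fixes the same multiplier system as in \cite{KM}.

For $k\in h+\Z$, let $\mc{M}^!_k(\rho_U)$ be the space of holomorphic $X\colon\HH\to\C^d$ that satisfy \eqref{eq:modular} and whose $i$th component lies in $q^{\lambda_i}\C((q))$. We will compare the following graded subspaces of the $\mc{R}$-module $\bigoplus_k\mc{M}^!_k(\rho_U)$.
\begin{itemize}
\item $\mc{V}(U)=F(U)$ is the space of $1$-point functions, with $\mc{V}_k(U)=F(U_{[k]})$.
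\item $\mc{S}(U)$ consists of the forms whose $i$th component involves only powers $q^{r-\cc/24}$ with $W^i_r\neq0$.
\item For $\mu\in\lambda+\Z^d$, the $\mc{R}$-module $\mc{S}^\mu$ consists of the forms whose $i$th component lies in $q^{\mu_i}\C[[q]]$.
\item $\mc{H}(\rho_U)$ consists of the forms with no negative powers of $q$.
\end{itemize}
Clearly $\mc{V}(U)\subseteq\mc{S}(U)\subseteq\mc{S}^\lambda$. The \emph{leading vector} of $X\in\mc{S}^\mu$ is the vector in $\C^d$ whose $i$th entry is the coefficient of $q^{\mu_i}$ in the $i$th component of $X$.

\section{Spaces of $1$-point functions and vector-valued modular forms}\label{sec:spaces}

In this section we prove Theorem \ref{thm:intro}. We first decide when $\mc{V}(U)$ is an $\mc{R}$-module. We then show that an $\mc{R}$-submodule of $\mc{S}^\mu$ with enough leading vectors has finite codimension.

One case behaves differently from the rest. Call $U$ \emph{exceptional} if $U=V$ and $V_1=0$. In that case the first component of $G_4F(\vac)$ involves $q^{1-\cc/24}$, so $G_4F(\vac)\notin\mc{S}(V)$ and $\mc{V}(V)$ is not an $\mc{M}$-module. This applies to the Moonshine module and to the vacuum modules of the minimal models.

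\subsection{The action of modular differential operators}

For $v\in V$ let $\epsilon(v)=\tr|_{V_0}o(v)$, so that $\epsilon(v)\vac$ is the component of $v$ in $V_0$. In the exceptional case we set
\begin{equation}\label{eq:V0}
\lambda'=\lambda+(2,0,\dots,0),\qquad
\mc{V}^0=\mc{V}(V)\cap\mc{S}^{\lambda'}=\bigoplus_kF(V_{[k]}\cap\ker\epsilon).
\end{equation}
Taking $a=\omega$ and $m=\pm1$ in \eqref{eq:change} gives
\[
\sum_{l\geq1}\frac{L[2l-2]}{(2l-1)!}=L(0)+\tfrac12L(1).
\]
So when $V_1=0$ we have
\begin{equation}\label{eq:eps}
k\,\epsilon(v)+\sum_{l\geq2}\frac{\epsilon(L[2l-2]v)}{(2l-1)!}=0\qquad(v\in V_{[k]}).
\end{equation}

Stability under $\mc{R}$ is known for the $1$-point functions of the Virasoro descendants of suitable vectors \cite[Proposition 2]{DM}, \cite{KSW}. The following dual argument needs no assumption on the weights of $U$ or on its structure as a Virasoro module.

\begin{prop}\label{prop:module}
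If $U$ is not exceptional, then $\mc{V}(U)$ is an $\mc{R}$-module. If $U$ is exceptional, then $\mc{V}^0$ is an $\mc{R}$-module.
\end{prop}

\begin{proof}
Fix $K\in h+\Z$ and a linear functional $\phi$ on $\mc{M}^!_K(\rho_U)$ that vanishes on $\mc{V}_K(U)$. Define a functional $\xi$ on $U$ by
\[
\xi(u)=(2l-1)!\,\phi\bigl(G_{2l}F(u)\bigr)\qquad(u\in U_{[K-2l]},\ l\geq2),
\]
and by $\xi=0$ on the other eigenspaces of $L[0]$. We claim that
\begin{equation}\label{eq:xi}
\xi\bigl(\Res_ze^{mz}Y[a,z]u\bigr)=0
\end{equation}
whenever $m\in\{0,\pm1\}$, $a\in V_{\leq r}$, $u\in U_{\leq s}$ and $r+s\leq K-1$.

To prove this we may assume $a\in V_{[r]}$ and $u\in U_{[s]}$. For $m=0$ the claim follows from \eqref{eq:Z0}. Suppose $m=\pm1$ and $r+s=K-1$. Then $a[n]u\in U_{[K-2-n]}$, so by \eqref{eq:Z1} the left side of \eqref{eq:xi} is
\[
\sum_{l\geq2}\frac{\xi(a[2l-2]u)}{(2l-2)!}=-\phi\bigl(F(a[-2]u)\bigr)=0.
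\]
If $r+s=K-1-j$ with $j>0$, we replace $a$ by $L[-1]^ja$, which multiplies the residue by $(-m)^j$. This proves the claim.

Take $a=\omega$. By \eqref{eq:change}, the residues for $m=-1,0,1$ are
\[
L(-1),\qquad L(-1)+L(0),\qquad L(-1)+2L(0)+L(1).
\]
Thus $\xi$ annihilates $L(0)U_{\leq K-3}$ and $L(1)U_{\leq K-3}$. In particular it vanishes on $U_n$ whenever $n\leq K-3$ and $n\neq0$.

Suppose $\xi\neq0$. Then $\xi$ is nonzero on $U_{\leq K-4}$, so $K\geq4$ and $\xi|_{U_0}\neq0$. Since $\xi(L(1)U_1)=0$, the vector $\xi|_{U_0}$ of the contragredient module $U'$ is annihilated by $L(-1)$. Such a vector is the image of $\vac$ under a module map $V\to U'$ \cite{Li1}. Hence $U\cong V'\cong V$, and $\xi(\vac)\neq0$. If $V_1\neq0$, the nondegeneracy of the invariant form provides $a,b\in V_1$ with $a(1)b=\vac$. Then \eqref{eq:xi} with $m=1$ gives $0=\xi(a(0)b+a(1)b)=\xi(\vac)$, a contradiction. So $U$ is exceptional.

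If $U$ is not exceptional, then $\xi=0$ for all $K$ and $\phi$. This means that $G_{2l}\mc{V}(U)\subseteq\mc{V}(U)$ for all $l\geq2$. Stability under $\partial$ then follows from \eqref{eq:Z2}.

If $U$ is exceptional, we have shown that $\xi=\xi(\vac)\epsilon$ on $V_{\leq K-4}$. Let $v\in V_{[k]}\cap\ker\epsilon$. Taking $K=k+2l$ gives $\phi(G_{2l}F(v))=0$. Taking $K=k+2$ and using \eqref{eq:Z2} and \eqref{eq:eps} gives
\[
\phi(\partial F(v))=-\sum_{l\geq2}\frac{\xi(L[2l-2]v)}{(2l-1)!}=\xi(\vac)\,k\,\epsilon(v)=0.
\]
So $G_{2l}F(v)$ and $\partial F(v)$ lie in $\mc{V}(V)$. They also lie in $\mc{S}^{\lambda'}$, and hence in $\mc{V}^0$.
\end{proof}

\subsection{Differential submodules}

The next result concerns modular forms only. The freeness in part (ii) is a case of the free module theorem \cite{MM,CF}, and we include its short proof.

\begin{prop}\label{prop:diff}
Let $\mc{N}$ be a graded $\mc{R}$-submodule of $\mc{S}^\mu$. Suppose $\mc{N}$ contains forms $X_1,\dots,X_d$ of weights $l_1\leq\dots\leq l_d$ with linearly independent leading vectors, and set $\delta=\sum l_i-12\sum\mu_i$.
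\begin{enumerate}
\item[(i)] Either $\delta$ is an even integer $\geq4$, or $\delta=0$ and $\mc{N}=\mc{S}^\mu$.
\item[(ii)] $\mc{S}^\mu$ is a free $\mc{M}$-module of rank $d$. A homogeneous basis has linearly independent leading vectors, and its weights are at most $l_d$ and add up to $12\sum\mu_i$.
\item[(iii)] $\mc{N}_k=\mc{S}^\mu_k$ for all $k\geq l_d+4\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The characters of $\G$ form a cyclic group of order $12$, generated by the character of $\eta^2$, and each is determined by its value at $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We have $\det\rho_U(T)=e^{2\pi im/12}$ with $m=12\sum\mu_i-dh$. So $m\in\Z$, and $\det\rho_U$ is the character of $\eta^{2m}$. It follows that for any $Y_1,\dots,Y_d\in\mc{S}^\mu$ the function
\[
\eta^{-24\sum\mu_i}\det(Y_1,\dots,Y_d)=\eta^{-2m}\det(\eta^{-2h}Y_1,\dots,\eta^{-2h}Y_d)
\]
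lies in $\mc{M}$. Its constant term is the determinant of the leading vectors.

For $X_1,\dots,X_d$ we obtain a form $D\in\mc{M}_\delta$ with nonzero constant term, so $\delta\in\{0,4,6,8,\dots\}$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
D\,\mc{S}^\mu\subseteq\bigoplus_{i=1}^d\mc{M}X_i\subseteq\mc{N}.
\end{equation}
If $\delta=0$ then $D$ is a nonzero constant, and $\mc{N}=\mc{S}^\mu$.

(ii) By \eqref{eq:cramer}, $\mc{S}^\mu$ is finitely generated of rank $d$. A homogeneous form lies in $\Delta\mc{S}^\mu$ exactly when its leading vector is zero. Thus $\Delta,G_4$ is a regular sequence on $\mc{S}^\mu$, which is therefore free by the Auslander--Buchsbaum formula.

Let $E_1,\dots,E_d$ be a homogeneous basis, of weights $e_1,\dots,e_d$. The span of its leading vectors contains those of the $X_i$, so they are independent. Each $E_j$ occurs in the expansion of some $X_i$, so $e_j\leq l_d$. The coefficient of $E_j$ in $\partial E_j$ lies in $\mc{M}_2=0$, and hence $\partial\det(E_1,\dots,E_d)=0$. Since $G_2=-\frac1{12}+O(q)$, the lowest term of this identity gives $\sum e_j=12\sum\mu_i$.

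(iii) We may assume $\delta\geq4$. The graded ideal $I=\{g\in\mc{M}\mid g\mc{S}^\mu\subseteq\mc{N}\}$ contains $D$. It is stable under $\partial$, because $(\partial g)X=\partial(gX)-g\,\partial X$.

Let $P$ be an irreducible factor of $D$ in $\C[G_4,G_6]$, of multiplicity $n$. Then $P$ is homogeneous, $4n\leq\delta$, and $P$ has nonzero constant term. So $\partial P\neq0$, and as $\mc{M}_2=0$ it follows that $P\nmid\partial P$. Consequently
\[
\partial^nD\equiv n!\,(\partial P)^n\,D/P^n\not\equiv0\pmod P .
\]
Thus $I$ contains a form prime to $P$ of weight $w=\delta+2n\leq\frac32\delta$.

Let $e$ be the least multiple of $12$ with $e\geq\frac32\delta+4$. There is a monomial in $G_4,G_6$ of weight $e-w$ that is prime to $P$. Indeed, if $P=G_4$ then $6\mid w$ and we take a power of $G_6$. If $P=G_6$ then $4\mid w$ and we take a power of $G_4$. In the other cases any monomial of this weight will do.

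So no irreducible factor of $D$ divides all of $I_e$, and a generic $D'\in I_e$ is prime to $D$. The Hilbert series of $\mc{M}/(D,D')$ is then the polynomial
\[
\frac{(1-x^\delta)(1-x^e)}{(1-x^4)(1-x^6)},
\]
of degree $\delta+e-10\leq\frac52\delta+5<4\delta$. Hence $\mc{M}_j\subseteq I$ for $j\geq4\delta$. For $k\geq l_d+4\delta$ we conclude that $\mc{S}^\mu_k=\sum_j\mc{M}_{k-e_j}E_j\subseteq\mc{N}$.
\end{proof}

\subsection{The exceptional case}

In this subsection $U=V$ and $V_1=0$. To apply Proposition \ref{prop:diff} to $\mc{V}^0$ we need enough vectors in $\ker\epsilon$ that are homogeneous for $L[0]$. Zhu algebras alone do not supply these, since they are only filtered. We get around this by showing that a zero mode is a limit of zero modes of homogeneous vectors of large weight.

\begin{lem}\label{lem:approx}
Let $v\in V_{[k]}$. There are vectors $v^{(K)}\in V_{[K]}$, defined for large $K\equiv k\pmod2$, such that $o(v^{(K)})\to o(v)$ as $K\to\infty$ on every weight space of every irreducible $V$-module.
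\end{lem}

\begin{proof}
The space $V_2$ is nonzero and annihilated by $L(1)$, and the invariant form is nondegenerate on it. So there are $a',b'\in V_2$ with $a'(3)b'=\vac$. Adding multiples of $\vac$ to them, we obtain $a,b\in V_{[2]}$. By locality,
\[
(z_1-z_2)^4\,Y[a,z_1]Y[b,z_2]v\in V[[z_1,z_2]][z_1^{-1},z_2^{-1}].
\]
Substitute $z_1=z$ and $z_2=-z$, and divide by $(2z)^4$. The result is a Laurent series $\sum_nv_nz^n$ with $v_n\in V_{[k+4+n]}$.

Let $w$ lie in a weight space of an irreducible module, and let $w'$ lie in the dual of that weight space. The series
\[
\bigl\langle w',Y(x_1^{L(0)}a,x_1)\,Y(x_2^{L(0)}b,x_2)\,Y(v,1)w\bigr\rangle
\]
is the expansion of a rational function $R(x_1,x_2)$, with poles only along $x_i=0$, $x_i=1$ and $x_1=x_2$ \cite{FHL}. By associativity, $\sum_n\langle w',o(v_n)w\rangle z^n$ is the Laurent expansion of $R(e^z,e^{-z})$ at $z=0$.

The poles of $R(e^z,e^{-z})$ lie in $\pi i\Z$. At $z=\pm\pi i$ the points $x_1$ and $x_2$ collide at $-1$. The function $(x_1-x_2)^4R$ is holomorphic near $(-1,-1)$, and since $a'(3)b'=\vac$ its value there is $\langle w',o(v)w\rangle$. Therefore
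\[
R(e^z,e^{-z})=\frac{\langle w',o(v)w\rangle}{16\,(z\mp\pi i)^4}+O\bigl((z\mp\pi i)^{-3}\bigr)\qquad(z\to\pm\pi i).
\]
After the principal parts at $0$ and $\pm\pi i$ are removed, the function is holomorphic in $|z|<2\pi$. So for even $n\to\infty$,
\[
\langle w',o(v_n)w\rangle=\frac18\binom{n+3}{3}(\pi i)^{-n-4}\Bigl(\langle w',o(v)w\rangle+O(n^{-1})\Bigr).
\]
The factor in front does not depend on $w$ or $w'$. Dividing $v_n$ by it gives $v^{(k+4+n)}$.
\end{proof}

\begin{lem}\label{lem:exc}
The leading vectors of the homogeneous elements of $\mc{V}^0\subseteq\mc{S}^{\lambda'}$ span $\C^d$.
\end{lem}

\begin{proof}
Suppose that
\[
\beta(v)=b_1\tr|_{V_2}o(v)+\sum_{i\geq2}b_it_i(v)
\]
vanishes on $V_{[K]}\cap\ker\epsilon$ for every $K$. Then $\beta(x)\epsilon(y)=\beta(y)\epsilon(x)$ for all $x,y\in V_{[K]}$. For $v\in V_{[k]}$ with $k$ even, take $x=v^{(K)}$ and $y=\vac^{(K)}$ and let $K\to\infty$. This gives $\beta(v)=\beta(\vac)\epsilon(v)$. For odd $k$, induction using \eqref{eq:eps} shows that $\epsilon$ vanishes on $V_{[k]}$, and so $\beta$ does too. Thus $\beta=\beta(\vac)\epsilon$ on all of $V$.

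By the theory of higher Zhu algebras for rational VOAs \cite{DLM}, $v\mapsto o(v)$ maps $V$ onto $\bigoplus_i\bigoplus_{n=0}^2\End(W^i_{h_i+n})$. The traces on $V_0$, on $V_2$, and on $W^i_{h_i}$ for $i\geq2$ are therefore linearly independent. Hence every $b_i$ is zero.
\end{proof}

\subsection{The space of $1$-point functions}

We can now prove the following precise form of Theorem \ref{thm:intro}. Recall the weights $k_i$ and the defect $\delta(U)$ from \eqref{eq:defect}.

\begin{thm}\label{thm:main}
Let $V$ be a strongly rational VOA and $U$ an irreducible $V$-module. Then $\mc{V}(U)$ has finite codimension in $\mc{S}(U)$. If $U$ is not exceptional, then in addition:
\begin{enumerate}
\item[(i)] $\mc{S}(U)=\mc{S}^\lambda$, and $\delta(U)\in\{0,4,6,8,\dots\}$;
\item[(ii)] $\mc{V}_k(U)=\mc{S}_k(U)$ for all $k\geq k_d+4\delta(U)$;
\item[(iii)] $\mc{V}(U)=\mc{S}(U)$ if and only if $\delta(U)=0$.
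\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:top} and Proposition \ref{prop:diff}(ii), applied with $\mc{N}=\mc{S}^\lambda$, the $\mc{M}$-module $\mc{S}^\lambda$ is finitely generated. Finite codimension therefore amounts to equality in all large weights.

Suppose $U$ is not exceptional. By Proposition \ref{prop:module} we may apply Proposition \ref{prop:diff} with $\mc{N}=\mc{V}(U)$, $\mu=\lambda$ and $l_i=k_i$. This gives the assertion about $\delta(U)$ in (i), part (ii), and the sufficiency in (iii). Given $i$, choose $u$ with $t_i(u)\neq0$. Since $\Delta^nF(u)\in\mc{V}(U)$, we have $W^i_{h_i+n}\neq0$ for all $n\geq0$, and so $\mc{S}(U)=\mc{S}^\lambda$. If $\mc{V}(U)=\mc{S}^\lambda$, then a homogeneous basis of $\mc{S}^\lambda$ consists of $1$-point functions. Proposition \ref{prop:diff}(ii) then gives $\sum k_i\leq12\sum\lambda_i$, so $\delta(U)=0$.

Suppose $U$ is exceptional. Propositions \ref{prop:module} and \ref{prop:diff} and Lemma \ref{lem:exc} show that $\mc{S}^{\lambda'}_k=\mc{V}^0_k$ for large $k$. Let $X\in\mc{S}_k(V)$ with $k$ large. If $k$ is even, then $\epsilon(\vac^{(k)})\neq0$ by Lemma \ref{lem:approx}. Subtracting a multiple of $F(\vac^{(k)})$ from $X$, we can make the coefficient of $q^{-\cc/24}$ in the first component vanish. The coefficient of $q^{1-\cc/24}$ vanishes as well, so the difference lies in $\mc{S}^{\lambda'}_k$. If $k$ is odd, we use that $\rho_V(-I)$ is the permutation matrix of $W\mapsto W'$ (see \cite[Section 3]{DLN}). As $V'\cong V$, the first component of $X$ is then zero, and $X\in\mc{S}^{\lambda'}_k$. In both cases $X\in\mc{V}_k(V)$.
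\end{proof}

\begin{cor}\label{cor:equal}
We have $\mc{V}(U)=\mc{H}(\rho_U)$ if and only if $U$ is not exceptional, $\delta(U)=0$, and $0\leq\lambda_i<1$ for all $i$.
\end{cor}

\begin{proof}
The inequalities give $\mc{H}(\rho_U)=\mc{S}^\lambda$, so the conditions are sufficient. Conversely, suppose $\mc{V}(U)=\mc{H}(\rho_U)$. Then $\mc{V}(U)$ is an $\mc{M}$-module, so $U$ is not exceptional. Lemma \ref{lem:top} shows that all $\lambda_i\geq0$.

Assume $\lambda_j\geq1$, and choose a homogeneous $X\in\mc{S}^\lambda$ whose leading vector has nonzero $j$th entry. Given $i$ with $\lambda_i\neq\lambda_j$, a suitable operator $G_4\partial-\alpha G_6$ kills the $i$th entry of the leading vector and keeps the $j$th nonzero. We may therefore assume that all such entries vanish. Then $\Delta^{-1}X$ lies in $\mc{H}(\rho_U)$ but not in $\mc{S}^\lambda$, a contradiction. Hence all $\lambda_i<1$, and $\delta(U)=0$ by Theorem \ref{thm:main}(iii).
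\end{proof}

For a holomorphic VOA we have $d=1$, $k_1=0$, $\delta(V)=\cc/2$ and $\mc{S}^\lambda=\eta^{-\cc}\mc{M}$. Theorem \ref{thm:main} then reads as follows.

\begin{cor}\label{cor:hol}
Let $V$ be a holomorphic strongly rational VOA. If $V_1\neq0$, then $\mc{V}_k(V)=\eta^{-\cc}\mc{M}_{k+\cc/2}$ for all $k\geq2\cc$. If $V_1=0$, then for large $k$ the space $\mc{V}_k(V)$ consists of the elements of $\eta^{-\cc}\mc{M}_{k+\cc/2}$ in which $q^{1-\cc/24}$ does not appear.\qed
\end{cor}

For the minimal models the defect vanishes, so \cite[Corollary 3.10]{KM} extends to all dimensions without an irreducibility hypothesis.

\begin{cor}\label{cor:minimal}
Let $U\neq V$ be an irreducible module for a Virasoro minimal model $V=V(p,p')$. Then $\mc{V}(U)=\mc{S}^\lambda$. In particular, $\mc{V}(U)=\mc{H}(\rho_U)$ if and only if $0\leq\lambda_i<1$ for all $i$.
\end{cor}

\begin{proof}
We use the data in \cite[Section 3]{KM}. Write $U=L_{m,n}$ with $m,n$ odd, and put $A=p-m$ and $B=p'-n$. Then
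\[
d=\frac{AB}{2},\qquad h=\frac{(pB-p'A)^2-(p-p')^2}{4pp'}.
\]
The $\lambda_i$ are distinct. Each occurs twice among the numbers $\frac{(py-p'x)^2}{4pp'}-\frac1{24}$, where $x$ and $y$ run through progressions of step $1$, centered at $0$, with $A$ and $B$ terms respectively. Averaging gives
\[
\frac{12}{d}\sum_i\lambda_i=\frac{p^2(B^2-1)+p'^2(A^2-1)}{4pp'}-\frac12=h+d-1.
\]
If $u$ is the highest weight vector, then every $t_i(u)$ is nonzero \cite[Lemma 3.3]{KM}. By the Vandermonde determinant, the forms $\partial^jF(u)$ for $0\leq j<d$ have independent leading vectors. Their weights add up to $d(h+d-1)=12\sum\lambda_i$, so Proposition \ref{prop:diff}(i) applies with $\delta=0$.
\end{proof}

\section{Noncongruence modular forms}\label{sec:noncong}

We now allow $V$ to vary. Tensor products of strongly rational VOAs are strongly rational, and the $1$-point function of $u\otimes u'$ for a tensor product of intertwining operators is the product of the $1$-point functions of $u$ and $u'$. We use these facts freely.

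\subsection{Representations with finite image}

Let $\mathbb{F}$ be the free group on two generators, and identify $\G$ with the subgroup of index two in $\operatorname{Out}(\mathbb{F})=\operatorname{GL}_2(\Z)$ defined by the determinant. We need the following four known results.

\begin{enumerate}
\item[(a)] Every finite index subgroup of $\Aut(\mathbb{F})$ contains the kernel of $\Aut(\mathbb{F})\to\Aut(\mathbb{F}/R)$ for some characteristic subgroup $R$ of finite index. This is Asada's theorem \cite{Asada,BER}.

\item[(b)] For every finite group $G$ there is a strongly rational VOA whose module category is equivalent, as a modular tensor category, to that of the untwisted Drinfeld double $D(G)$. Evans and Gannon \cite{EG} obtain this from permutation orbifolds. For nonsolvable $G$ they assume that finite orbifolds of holomorphic VOAs are strongly rational, with a twisted double as module category. Riesen \cite{Riesen}, building on McRae \cite{McRae}, has proved that $A^G$ is strongly rational for every strongly rational $A$ and every finite group $G$ of automorphisms. The description of the category then follows from \cite{Kir,DNR}.

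\item[(c)] For any strongly rational $V$, the representation $\rho_U$ is projectively equivalent to the representation that the modular tensor category of $V$-modules \cite{Huang2} assigns to a torus with one boundary circle labeled by $U$ \cite{BK}. For the generator $T$ the agreement is immediate. For $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ it is due to Kong \cite[(5.55) and Remark 5.13]{Kong}.

\item[(d)] Let $C$ be a conjugacy class of $G$, and let $(C,1)$ be the simple $D(G)$-module given by $C$ and the trivial character of a centralizer. Its twist is trivial. The representation assigned to the torus with boundary label $(C,1)$ is the permutation representation of $\G\subset\operatorname{Out}(\mathbb{F})$ on
\[
\Omega_C=\{(x,y)\in G^2\mid[x,y]\in C\}/G\ \subseteq\ \Hom(\mathbb{F},G)/G,
\]
where $G$ acts by simultaneous conjugation; see \cite{FF}.
\end{enumerate}

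Other conventions in (c) and (d) may dualize the representation, compose it with an automorphism of $\G$, or replace $C$ by $C^{-1}$. None of these changes affects the next proof.

\begin{thm}\label{thm:finite}
Let $H$ be a finite index subgroup of $\G$. There are a finite index normal subgroup $N\subseteq H$ of $\G$, a strongly rational VOA $V$, and an irreducible $V$-module $U\neq V$ of integral conformal weight with the following properties.
\begin{enumerate}
\item[(i)] $\rho_U$ has finite image and contains the regular representation of $\G/N$.
\item[(ii)] Every holomorphic modular form on $H$ of sufficiently large integral weight $k$ is a linear combination of the components of $F(u)$ for some $u\in U_{[k]}$.
\end{enumerate}
In particular, every irreducible representation of $\G$ with finite image occurs in some $\rho_U$.
\end{thm}

\begin{proof}
Choose a characteristic subgroup $N$ of finite index in $\G$ with $N\subseteq H\cap\G(12)$. Apply (a) to the preimage of $N$ in $\Aut(\mathbb{F})$, and put $G=\mathbb{F}/R$. Shrinking $R$ if necessary, we may assume that $G$ is nonabelian. Let $x,y\in G$ be the images of the free generators and let $C\neq\{1\}$ be the class of $[x,y]$.

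Let $N_0\subseteq\G$ be the stabilizer of the point $(x,y)$ of $\Omega_C$. An element of $N_0$ is represented by an automorphism of $\mathbb{F}$ that induces an inner automorphism of $G$. After composing with an inner automorphism of $\mathbb{F}$, it induces the identity. Hence $N_0\subseteq N$, and $\C[\Omega_C]$ contains $\C[\G/N]$.

Take $V$ as in (b), and let $U$ correspond to $(C,1)$. Then $U\neq V$, and $h\in\Z$ because the twist is trivial. By (c) and (d), the linear representations $\rho_U$ and $\C[\Omega_C]$ are projectively equivalent. So $\rho_U\cong\chi\otimes\C[\Omega_C]$ for a character $\chi$ of $\G$. Every character of $\G$ is trivial on $\G(12)$, and therefore
\begin{equation}\label{eq:twist}
\chi\otimes\C[\G/N]\cong\C[\G/N]\quad\text{for every character $\chi$ of $\G$}.
\end{equation}
This proves (i).

Now tensor both $V$ and $U$ with $n$ copies of the Moonshine module. This leaves $h$ and $\rho_U$ unchanged and lowers each $\lambda_i$ by $n$. We may thus assume that all $\lambda_i\leq0$, so that $\mc{H}(\rho_U)\subseteq\mc{S}^\lambda$. If $f$ is a holomorphic form of integral weight $k$ on $H$, then
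\begin{equation}\label{eq:induce}
\Phi_f=\sum_{\gamma\in\G/N}(f|_k\gamma^{-1})\,[\gamma]
\end{equation}
is a holomorphic vector-valued form of weight $k$ for $\C[\G/N]$, with $f$ as a component. The form $\eta^{-2h}\Phi_f$ transforms by a character twist of $\C[\G/N]$. By (i) and \eqref{eq:twist} there is consequently a linear embedding $\iota\colon\C[\G/N]\to\C^d$ such that $\iota\Phi_f\in\mc{H}(\rho_U)$. Part (ii) now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Primary vectors}

The vectors supplied by Theorem \ref{thm:main} need not be primary. We correct this by using an isotropic current to fix a local coordinate. The device is in the spirit of the DDF construction in string theory \cite{DDF}, and the use of harmonic polynomials follows \cite{DMN}.

\begin{lem}\label{lem:primary}
Let $f$ be the $1$-point function \eqref{eq:trace} of $u\in U_{[k]}$. Let $r\geq\max(2,k-h)$ be an integer, and let $V_\Lambda$ be the VOA of the lattice $\Lambda=(2\Z)^r\subset\mathbb{R}^r$. Then $\eta^{2r}f$ is a $1$-point function of a primary vector of weight $k+r$ in the $V\otimes V_\Lambda$-module $U\otimes V_\Lambda$.
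\end{lem}

\begin{proof}
Let $J\in\C^r$ be a nonzero isotropic vector, and put $x_n=J[-n]$ for $n\geq1$. All modes of $J$ commute. The algebra $\mathfrak{n}=\bigoplus_{m\geq1}\C L[m]$ therefore acts on the polynomial ring $\C[x_1,x_2,\dots]\vac\subset V_\Lambda$ by derivations, with $L[m]x_n=nx_{n-m}$ for $n>m$ and $L[m]x_n=0$ otherwise. In particular $x_1$ is invariant.

Set $y_n=x_{n+1}/x_1$, and grade $B=\C[y_1,y_2,\dots]$ by $\deg y_n=n$. If $y_m$ is the last variable that occurs in $P\in B$, then $L[m]P=(m+1)\,\partial P/\partial y_m\neq0$. So the enveloping algebra $\mc{U}(\mathfrak{n})$ carries every nonzero homogeneous element of $B$ to a nonzero constant. The degree $j$ parts of $B$ and $\mc{U}(\mathfrak{n})$ both have dimension equal to the number of partitions of $j$. Hence $(Z,P)\mapsto(ZP)(0)$ is a perfect pairing between them.

This pairing identifies $U\otimes B$ with the space of linear maps $\psi\colon\mc{U}(\mathfrak{n})\to U$ that vanish in large degree. An element $\ell\in\mathfrak{n}$ acts by $(\ell\psi)(Z)=\ell\,\psi(Z)+\psi(Z\ell)$. Let $\sigma$ be the antipode of $\mc{U}(\mathfrak{n})$. The map $\psi(Z)=\sigma(Z)u$ is annihilated by $\mathfrak{n}$, and it vanishes in degrees greater than $k-h$. Multiplication by $x_1^r$ therefore clears its denominators. We obtain a primary vector of weight $k+r$ of the form
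\[
u_J=u\otimes x_1^r\vac+(\text{terms involving some $x_n$ with $n\geq2$}).
\]

We take traces on $W\otimes V_{\Lambda+\nu}$, where $\nu=(\frac12,\dots,\frac12)$. Let $w\in\C[x_1,x_2,\dots]\vac$ and $n\geq2$. Then $x_nw=a[-2]w$ for $a=\frac{1}{n-1}x_{n-1}\vac$, and $a[m]w=0$ for all $m\geq0$. So $x_nw$ has trace zero by \eqref{eq:Z1}. On the Fock space of momentum $\alpha$, Zhu's recursion \cite{Zhu} shows that the trace of $x_1w$ is $(J,\alpha)$ times the trace of $w$, again because the positive modes of $J$ annihilate $w$. Thus the $1$-point function of $u_J$ is
\[
f\cdot\eta^{-r}\sum_{\alpha\in\Lambda+\nu}(J,\alpha)^r\,q^{(\alpha,\alpha)/2}.
\]

The polynomial $2^r\alpha_1\cdots\alpha_r$ is harmonic, so it can be written as $\sum_sc_s(J_s,\alpha)^r$ with each $J_s$ isotropic. By Jacobi's identity for $\eta^3$, the primary vector $\sum_sc_su_{J_s}$ has $1$-point function
\[
f\cdot\Bigl(\eta^{-1}\sum_{n\in\Z}(4n+1)\,q^{(4n+1)^2/8}\Bigr)^r=\eta^{2r}f.\qedhere
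\]
\end{proof}

\subsection{Arbitrary weight}

It remains to adjust the weight, and for this we use two minimal models from \cite{Miy,KM}. The module of conformal weight $\frac12$ for $V(3,4)$ and the module of conformal weight $-\frac15$ for $V(5,2)$ both have $d=1$ and $12\lambda_1=h$. For their highest weight vectors $u$, the function $\eta^{-2h}F(u)$ is a nonzero element of $\mc{M}_0$. After scaling, these primary vectors have $1$-point functions $\eta$ and $\eta^{-2/5}$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $g=\eta^{-2k}f$, and let $H$ be a finite index subgroup that leaves $g$ invariant. Choose $N$, $V$ and $U$ as in Theorem \ref{thm:finite}, together with an embedding $\iota$ of the representation $\C[\G/N]$ in $\rho_U$. Define $\Phi_g$ by \eqref{eq:induce} in weight $0$.

For large $n$, the form $\eta^{2h}\Delta^n\,\iota\Phi_g$ lies in $\mc{S}^\lambda_{h+12n}$. By Theorem \ref{thm:main}, after increasing $n$ it equals $F(u)$ for some $u\in U_{[h+12n]}$. Thus $\eta^{2(h+12n)}g$ is a linear combination of the components of $F(u)$. The corresponding combination of the $\mc{Y}_i$ is a single intertwining operator of type $\binom{W}{U\,W}$, where $W$ is the direct sum of the irreducible $V$-modules. So $\eta^{2(h+12n)}g$ is a $1$-point function of $u$.

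By Lemma \ref{lem:primary}, there is an integer $k'$ such that $\eta^{2k'}g$ is the $1$-point function of a primary vector of weight $k'$ in an irreducible module for a strongly rational VOA. Since $k-k'\in\frac12\Z$, we can write $k-k'=\frac a2-\frac b5$ with integers $a,b\geq0$. Tensor with $a$ copies of the vector above for $V(3,4)$ and $b$ copies of the vector for $V(5,2)$. The result is a primary vector of weight $k$ whose $1$-point function is
\[
\eta^{a}\,\eta^{-2b/5}\,\eta^{2k'}g=\eta^{2k}g=f.\qedhere
\]
\end{proof}

\end{document}
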